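\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\Alg}{{\mathbf{Alg}}}
\newcommand{\Ext}{{\mathbf{Ext}}}
\newcommand{\kk}{{kk}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\ho}{\mathrm{Ho}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Fib}{\mathit{Fib}}
\newcommand{\Minf}{M_\infty}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\scrE}{\mathscr{E}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\scrT}{\mathscr{T}}

\begin{document}

\title[A stable infinity category for algebraic $kk$-theory]{A short proof that algebraic $kk$-theory is realized by a stable infinity category}
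\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Alg$ be the category of algebras over a commutative unital ring, and let $\kk$ be the triangulated category of Corti\~nas and Thom. Ellis and Rodr\'iguez Cirone proved that the Dwyer--Kan localization of $\Alg$ at the $\kk$-equivalences is stable and has $\kk$ as its triangulated homotopy category. We give a short proof of their theorem that needs no description of the morphisms of $\kk$. We first deduce stability from Karoubi's cone extension. The comparison with $\kk$ then follows from the defining property of $\kk$ and an elementary lemma on triangle functors.
\end{abstract}

\maketitle

\section{Introduction}

Kasparov's $KK$-theory \cite{kasparov} organizes separable $C^*$-algebras into an additive category, which is characterized by a universal property \cite{higson} and carries a triangulation \cite{mn}. Its algebraic counterpart is due to Corti\~nas and Thom \cite{cortho}. On the category $\Alg$ of algebras over a commutative unital ring $\ell$, they constructed a functor $j:\Alg\to\kk$ that is universal among the excisive, homotopy invariant and $\Minf$-stable functors with triangulated target.

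Land and Nikolaus \cite{ln} lifted $KK$ to a stable $\infty$-category by inverting the $KK$-equivalences in the $\infty$-categorical sense. There is now an equivariant version \cite{bel}, a construction that does not start from Kasparov's groups \cite{bunke}, and a version for bornological algebras \cite{dm}. The algebraic case is the main theorem of Ellis and Rodr\'iguez Cirone \cite[Theorems 1.1 and 5.3]{erc}, and the purpose of this paper is to give a short proof of it.

\begin{thm}[Theorem \ref{thm:main}]
The Dwyer--Kan localization $\kk_\infty$ of $\Alg$ at the $\kk$-equivalences is a stable $\infty$-category, and $j$ induces an equivalence of triangulated categories $\ho(\kk_\infty)\to\kk$.
\end{thm}

In \cite{erc}, stability is deduced from the fact that $\kk$ is the ordinary localization of $\Alg$ at the $\kk$-equivalences, so this fact has to come first. At that stage the localization is not known to be triangulated, and the universal property of $j$ does not apply to it. A second universal property, for targets that merely have finite products, is proved instead \cite[Theorem 1.2]{erc}. This takes up Section 4 and the appendix of that paper. It involves explicit representatives for the morphisms of $\kk$, subdivisions, group structures and the signs in the composition law. The two triangulations are then compared separately.

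We reverse the order and prove stability first. The proof rests on two observations.
\begin{enumerate}
\item Karoubi's suspension $\Sigma$ and the loop functor $\Omega$ are defined on $\Alg$, and they commute there. The cone extension therefore makes $\Sigma$ a two-sided inverse of the loop functor of $\kk_\infty$, whatever the morphisms of $\kk_\infty$ may be (Proposition \ref{prop:stable}).
\item The original universal property now gives a triangle functor $G:\kk\to\ho(\kk_\infty)$. The functor induced by $j$ is an essentially surjective section of $G$, and any triangle functor with such a section is an equivalence (Lemma \ref{lem:section}). There is no need to check that the section preserves sums or triangles.
\end{enumerate}
Only two facts about $\kk$ enter: its universal property and the vanishing of the cone. Both are in \cite{cortho} and both are also used in \cite{erc}, as are the general results of Cisinski and Lurie that we quote. No result of \cite{erc} is assumed. The description of $\kk$ as an ordinary localization becomes a consequence (Corollary \ref{coro:loc}). The second universal property is not needed, and we do not reprove it.

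Several ingredients come from earlier work. The way we obtain finite limits and the loop functor in $\kk_\infty$ is that of \cite{erc}, which follows \cite{ln, bel}, and the argument with kernels in Proposition \ref{prop:cof} is the one in \cite[Section 1.4]{uuye}. That $\Sigma$ inverts $\Omega$ in $\kk$ is shown in \cite[Section 6.4]{cortho}; we run that argument in $\kk_\infty$. The closest precedent for the comparison is the work of Garkusha \cite{garrings, garkuni}. He localizes algebras in the ordinary sense, inverts $\Omega$ formally, and recovers $\kk$ through its universal property; see \cite[Theorem 2.38]{uuye} for a $C^*$-algebraic analogue. Observation (1) shows that, once the $\kk$-equivalences are inverted, the formal inversion of $\Omega$ is superfluous. Finally, the last step of Lemma \ref{lem:section} is a known argument, usually credited to Rickard \cite{rickard}; see also \cite{rz}.

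\section{Preliminaries}

This section states the results that we quote. We fix a commutative unital ring $\ell$ and write $\Alg$ for the category of associative $\ell$-algebras, with or without unit. Ordinary categories are regarded as $\infty$-categories through their nerves. All categories are taken in a universe in which $\Alg$ is small.

\subsection{Algebraic \texorpdfstring{$\kk$}{kk}-theory}

An \emph{extension} is a short exact sequence of algebras
\begin{equation}\label{eq:ext}
\scrE:\quad A\longrightarrow B\longrightarrow C
\end{equation}
in which $B\to C$ has an $\ell$-linear section. Extensions and morphisms of short exact sequences form a category $\Ext$. Let $\scrT$ be a triangulated category with desuspension $\Omega_\scrT$. For brevity, we call a functor $H:\Alg\to\scrT$ a \emph{homology theory} if it has both of the following properties.
\begin{itemize}
\item \emph{Excision.} It comes with morphisms $\partial_\scrE:\Omega_\scrT H(C)\to H(A)$, natural in $\scrE\in\Ext$, such that each triangle
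$\Omega_\scrT H(C)\to H(A)\to H(B)\to H(C)$ is distinguished.
\item \emph{Homotopy invariance and $\Minf$-stability.} For every algebra $A$, it inverts the inclusion $A\to A[t]$ and the upper-left corner inclusion $A\to\Minf A$ into the algebra of finitely supported matrices.
\end{itemize}

\begin{thm}[{\cite[Theorem 6.6.2]{cortho}}]\label{thm:univ}
There are a triangulated category $\kk$, whose objects are the algebras, and a homology theory $j:\Alg\to\kk$, which is the identity on objects, with the following property. For every homology theory $H:\Alg\to\scrT$ there is a unique triangle functor $G:\kk\to\scrT$ that is compatible with the morphisms $\partial_\scrE$ and satisfies $Gj=H$.
\end{thm}

We will only use the existence of $G$. A homomorphism $f$ is a \emph{$\kk$-equivalence} if $j(f)$ is invertible, and $W_\kk$ denotes the set of these homomorphisms.

We need two extensions, both functorial in the algebra $A$. The \emph{loop extension} is
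\begin{equation}\label{eq:loop}
\Omega A\longrightarrow PA\xrightarrow{\ \ev_1\ } A,
\end{equation}
where $PA=tA[t]$ and $\Omega A=(t^2-t)A[t]$; a linear section is $a\mapsto at$. The second is Karoubi's \emph{cone extension}.

\begin{prop}[{\cite[Sections 4.7, 4.8 and 6.4]{cortho}}]\label{prop:cone}
There is an exact sequence of rings $\Minf\Z\to\Gamma\to\Sigma$ that, tensored over $\Z$ with any algebra $A$, gives an extension
\begin{equation}\label{eq:cone}
\Minf A\longrightarrow \Gamma A\longrightarrow \Sigma A
\end{equation}
with $j(\Gamma A)\cong 0$.
\end{prop}

The vanishing of $j(\Gamma A)$ is an Eilenberg swindle.

\subsection{Localizations and categories of fibrant objects}

Let $W$ be a set of morphisms in an $\infty$-category $\cC$. The \emph{Dwyer--Kan localization} is a functor $L:\cC\to\cC[W^{-1}]$ such that, for every $\infty$-category $\cD$, precomposition with $L$ is an equivalence
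\begin{equation}\label{eq:loc}
\Fun(\cC[W^{-1}],\cD)\xrightarrow{\ \simeq\ }\Fun^W(\cC,\cD)
\end{equation}
onto the full subcategory of functors that invert $W$ \cite[1.3.4.1 and 1.3.4.2]{HA}. In particular, two functors on $\cC[W^{-1}]$ are equivalent as soon as their composites with $L$ are.

A \emph{category of fibrant objects} \cite{brown} is an ordinary category $\cC$ with a final object $*$ and two subcategories that contain all isomorphisms, the \emph{fibrations} $\cF$ and the \emph{weak equivalences} $W$, subject to these axioms:
\begin{enumerate}
\item[(a)] $W$ has the two-out-of-three property, and every $B\to *$ is a fibration;
\item[(b)] pullbacks of fibrations exist, and $\cF$ and $\cF\cap W$ are stable under pullback;
\item[(c)] every diagonal $B\to B\times B$ is a weak equivalence followed by a fibration.
\end{enumerate}
By the Factorization Lemma of \cite{brown}, such a category satisfies \cite[Definitions 7.4.12 and 7.5.7]{cis}, so the following result applies to it.

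\begin{thm}[{\cite[Proposition 7.5.6 and Remark 7.1.15]{cis}}]\label{thm:cis}
Let $(\cC,\cF,W)$ be a category of fibrant objects with a zero object $0$. Then $\cC[W^{-1}]$ has finite limits, $L(0)$ is a zero object, and $L$ preserves pullbacks along fibrations.
\end{thm}

\subsection{Stable infinity categories}\label{sec:stable}

Let $\cC$ be a pointed $\infty$-category with finite limits, and let $\Omega_\cC Z=0\times_Z0$ be its loop functor. A \emph{fiber sequence} $X\to Y\to Z$ is a pullback square like the one on the right below.
\[
\xymatrix{
\Omega_\cC Z\ar[r]^-{\partial}\ar[d] & X\ar[r]\ar[d] & 0\ar[d]\\
0\ar[r] & Y\ar[r] & Z
}
\]
Form the left square as a pullback. The outer rectangle is then a pullback too, which identifies its upper-left corner with $\Omega_\cC Z$ and defines the \emph{connecting morphism} $\partial$. If $Y$ is a zero object, then $\partial$ is an equivalence, because it is a pullback of $0\to Y$.

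\begin{thm}[{\cite[Corollary 1.4.2.27 and the duals of 1.1.2.11 and 1.1.2.14]{HA}}]\label{thm:lurie}
Let $\cC$ be a pointed $\infty$-category with finite limits. Then $\cC$ is stable if and only if $\Omega_\cC$ is an equivalence. In that case $\ho(\cC)$ is triangulated, with desuspension induced by $\Omega_\cC$, and every fiber sequence gives a distinguished triangle $\Omega_\cC Z\xrightarrow{\partial}X\to Y\to Z$.
\end{thm}

Under the opposite sign convention one replaces $\partial$ by $-\partial$ throughout. This has no effect on what follows.

\section{A stable infinity category of algebras}

In this section we show that the target of the Dwyer--Kan localization
\[
j_\infty:\Alg\longrightarrow\kk_\infty:=\Alg[W_\kk^{-1}]
\]
is stable. Let $\Fib$ be the set of algebra homomorphisms that have an $\ell$-linear section. Each $p\in\Fib$ forms an extension together with its kernel, and the distinguished triangle of this extension in $\kk$ shows that
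\begin{equation}\label{eq:kernel}
p\in W_\kk\iff j(\ker p)\cong 0.
\end{equation}

\begin{prop}[cf. {\cite[Proposition 3.11]{erc}}]\label{prop:cof}
The triple $(\Alg,\Fib,W_\kk)$ is a category of fibrant objects.
\end{prop}
\begin{proof}
Both $\Fib$ and $W_\kk$ contain the isomorphisms and are closed under composition, and (a) is clear. For (b), let $p:B\to D$ have a linear section $\sigma$ and let $g:C\to D$ be a homomorphism. The pullback $p':B\times_DC\to C$ has the linear section $c\mapsto(\sigma g(c),c)$. Moreover $\ker p'\cong\ker p$, so $p\in W_\kk$ implies $p'\in W_\kk$ by \eqref{eq:kernel}. For (c), take
\[
B\longrightarrow B[t]\xrightarrow{(\ev_0,\ev_1)}B\times B.
\]
The first map is a $\kk$-equivalence by homotopy invariance, and the second has the linear section $(b_0,b_1)\mapsto b_0+(b_1-b_0)t$.
\end{proof}

By Theorem \ref{thm:cis}, $\kk_\infty$ has finite limits and $j_\infty(0)$ is a zero object. Write $\Omega_\infty$ for the loop functor of $\kk_\infty$.

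\begin{lem}\label{lem:fiber}
The functor $j_\infty$ sends each extension \eqref{eq:ext} to a fiber sequence. The connecting morphisms
\[
\partial_\scrE:\Omega_\infty j_\infty(C)\longrightarrow j_\infty(A)
\]
form a natural transformation of functors $\Ext\to\kk_\infty$, and $\partial_\scrE$ is an equivalence whenever $j(B)\cong0$.
\end{lem}
\begin{proof}
An extension is a pullback square $A=B\times_C0$ along a fibration, so its image is a fiber sequence by Theorem \ref{thm:cis}. These squares depend functorially on $\scrE$. Since limits of functors are computed pointwise, their images form a single fiber sequence in $\Fun(\Ext,\kk_\infty)$, whose connecting morphism is the required natural transformation. If $j(B)\cong0$, then $B\to0$ is a $\kk$-equivalence by \eqref{eq:kernel}. Hence $j_\infty(B)$ is a zero object, and $\partial_\scrE$ is an equivalence as noted in Section \ref{sec:stable}.
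\end{proof}

\begin{prop}\label{prop:stable}
The $\infty$-category $\kk_\infty$ is stable.
\end{prop}
\begin{proof}
The middle terms of the loop and cone extensions vanish in $\kk$. For $\Gamma A$ this is Proposition \ref{prop:cone}. For $PA$ it follows from \eqref{eq:kernel}, since $PA$ is the kernel of $\ev_0:A[t]\to A$, a retraction of the $\kk$-equivalence $A\to A[t]$. Applying Lemma \ref{lem:fiber} to \eqref{eq:loop} and \eqref{eq:cone}, we obtain equivalences of functors $\Alg\to\kk_\infty$
\begin{equation}\label{eq:two}
\Omega_\infty j_\infty\simeq j_\infty\Omega
\qquad\text{and}\qquad
\Omega_\infty j_\infty\Sigma\simeq j_\infty\Minf\simeq j_\infty,
\end{equation}
where the last one comes from the corner inclusion.

In the same way, the triangle of \eqref{eq:cone} in $\kk$ gives natural isomorphisms $\Omega_\kk\, j\Sigma\cong j\Minf\cong j$. Since the desuspension $\Omega_\kk$ is an equivalence, $\Sigma$ preserves $\kk$-equivalences. By \eqref{eq:loc}, there is a functor $S:\kk_\infty\to\kk_\infty$ with $Sj_\infty\simeq j_\infty\Sigma$.

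The endofunctors $\Sigma$ and $\Omega$ of $\Alg$ are given by tensoring over $\Z$ with the rings $\Sigma$ and $(t^2-t)\Z[t]$. Exchanging the two factors gives a natural isomorphism $\Sigma\Omega\cong\Omega\Sigma$. Together with \eqref{eq:two}, this yields
\begin{gather*}
\Omega_\infty Sj_\infty\simeq\Omega_\infty j_\infty\Sigma\simeq j_\infty,\\
S\Omega_\infty j_\infty\simeq Sj_\infty\Omega\simeq j_\infty\Sigma\Omega\simeq j_\infty\Omega\Sigma\simeq\Omega_\infty j_\infty\Sigma\simeq j_\infty.
\end{gather*}
By \eqref{eq:loc} we get $\Omega_\infty S\simeq\id\simeq S\Omega_\infty$. Thus $\Omega_\infty$ is an equivalence, and $\kk_\infty$ is stable by Theorem \ref{thm:lurie}.
\end{proof}

\section{Algebraic \texorpdfstring{$\kk$}{kk}-theory as a homotopy category}

It remains to identify the triangulated category $\ho(\kk_\infty)$ with $\kk$.

\subsection{Triangle functors with a section}

In the next lemma, $s$ is only a functor of the underlying categories. It is not assumed to be additive or exact.

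\begin{lem}\label{lem:section}
Let $G:\scrT\to\scrS$ be a triangle functor, and let $s:\scrS\to\scrT$ be an essentially surjective functor with $Gs\cong\id_\scrS$. Then $G$ is a triangle equivalence and $s$ is a quasi-inverse of $G$.
\end{lem}
\begin{proof}
Since $Gs\cong\id$, the functor $G$ is essentially surjective, and the composite
\[
\hom_\scrS(X,Y)\xrightarrow{\ s\ }\hom_\scrT(sX,sY)\xrightarrow{\ G\ }\hom_\scrS(GsX,GsY)
\]
is bijective for all $X$ and $Y$. The second map is therefore onto. As $s$ is essentially surjective, $G$ is full.

Every object $T$ of $\scrT$ is isomorphic to $sGT$, because $T\cong sX$ implies $GT\cong X$. If $GT\cong0$, it follows that $T\cong sGT\cong sG0\cong0$. Applying this to the cone of a morphism, we see that $G$ reflects isomorphisms.

To see that $G$ is faithful, let $u:T\to T'$ satisfy $Gu=0$, and choose a distinguished triangle
\[
\Omega_\scrT T''\longrightarrow T\xrightarrow{\ u\ }T'\xrightarrow{\ v\ }T''.
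\]
Its image under $G$ is distinguished and $Gu=0$, so $Gv$ has a left inverse. By fullness, this left inverse is $Gr$ for some $r:T''\to T'$. Then $G(rv)=\id$, so $rv$ is invertible. Since $rvu=0$, we conclude that $u=0$.

Thus $G$ is an equivalence, and $Gs\cong\id$ shows that $s$ is a quasi-inverse.
\end{proof}

\subsection{Main theorem}

By \eqref{eq:loc}, there is a functor $h:\kk_\infty\to\kk$ with $hj_\infty\cong j$. Let $\gamma:\kk_\infty\to\ho(\kk_\infty)$ be the canonical functor. For any ordinary category $\cD$, precomposition with $\gamma$ identifies $\Fun(\ho(\kk_\infty),\cD)$ with $\Fun(\kk_\infty,\cD)$. In particular $h=\ho(h)\gamma$.

\begin{thm}\label{thm:main}
The $\infty$-category $\kk_\infty$ is stable, and $\ho(h):\ho(\kk_\infty)\to\kk$ is an equivalence of triangulated categories.
\end{thm}
\begin{proof}
Stability is Proposition \ref{prop:stable}. The functor $\gamma j_\infty:\Alg\to\ho(\kk_\infty)$ satisfies excision by Lemma \ref{lem:fiber} and Theorem \ref{thm:lurie}. It inverts $A\to A[t]$ and $A\to\Minf A$, because these maps are $\kk$-equivalences. It is therefore a homology theory, and Theorem \ref{thm:univ} provides a triangle functor
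\[
G:\kk\longrightarrow\ho(\kk_\infty)\qquad\text{with}\qquad Gj=\gamma j_\infty.
\]
We have $Ghj_\infty\cong Gj=\gamma j_\infty$. By \eqref{eq:loc} this gives $Gh\cong\gamma$, that is, $G\,\ho(h)\cong\id$. Moreover, $\ho(h)$ is essentially surjective because $j$ is. By Lemma \ref{lem:section}, $G$ is a triangle equivalence with quasi-inverse $\ho(h)$. A quasi-inverse of a triangle equivalence is again a triangle equivalence, and the theorem follows.
\end{proof}

The statement on which the proof in \cite{erc} is based now follows at once.

\begin{coro}[cf. {\cite[Section 4]{erc}}]\label{coro:loc}
The functor $j$ induces an equivalence from the ordinary localization of $\Alg$ at $W_\kk$ to $\kk$. In other words, the homotopy category of the category of fibrant objects $(\Alg,\Fib,W_\kk)$ is $\kk$.
\end{coro}
\begin{proof}
Letting $\cD$ range over ordinary categories in \eqref{eq:loc} shows that $\gamma j_\infty$ is the ordinary localization of $\Alg$ at $W_\kk$, up to equivalence. We have $j\cong\ho(h)\gamma j_\infty$, and $\ho(h)$ is an equivalence by Theorem \ref{thm:main}.
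\end{proof}

\end{document}
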